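\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ez}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Discontinuous Solutions of Kinetic Fokker--Planck Equations
with Nondegenerate Transport
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 35Q84; Secondary 35B65, 35H10, 60J60.\endgraf
{\it Key words and phrases.} kinetic Fokker--Planck equation, velocity averaging,
De Giorgi--Nash--Moser theory, measurable coefficient, discontinuous solution,
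Lyapunov function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
This article concerns the equation
$\partial_tf+b(v)\cdot\nabla_xf=\dv(A\nabla_vf)$ with a measurable and uniformly
elliptic matrix $A$. If $b\in L^\infty\cap H^1$ satisfies the nondegeneracy condition of
velocity averaging, then weak solutions are known to gain Sobolev regularity and to be
locally bounded. We show that they need not be continuous. In at least three velocity
dimensions and two space dimensions, we construct a bounded stationary weak solution with
an essential discontinuity, where $A$ is scalar and $b$ is nondegenerate and has any
prescribed finite smoothness. For equal dimensions, $b$ can instead be taken arbitrarily
close to the free streaming field $v$ in $W^{1,p}$, for any finite $p$. This is impossible
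in $C^1$. The proof makes the associated diffusion pass one bit of information through
infinitely many scales with a summable error.}
\end{minipage}
\end{center}

\vspace{0.2cm}

\tableofcontents

\section{Introduction}

By the classical theory of De Giorgi \cite{dg}, Nash \cite{na}, and Moser \cite{mo}, weak
solutions of uniformly elliptic or parabolic equations in divergence form are H\"older
continuous, however rough the coefficients are. The kinetic counterpart of these equations
is the \emph{kinetic Fokker--Planck equation}
\begin{align}\label{fp}
\partial_tf+b(v)\cdot\nabla_xf=\dv\left(A(t,x,v)\nabla_vf\right),
\qquad (t,x,v)\in\rr\times\rr^m\times\rr^d,
\end{align}
where the symmetric matrix $A$ is measurable and has its eigenvalues in a fixed compact
subset of $(0,\infty)$. The diffusion acts only on the velocity $v$, so any regularity in
$x$ has to be produced by the \emph{transport field} $b$.

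Let us first recall the case $m=d$ and $b(v)=v$, whose study for smooth coefficients goes
back to Kolmogorov \cite{ko} and H\"ormander \cite{ho}. For measurable coefficients,
Pascucci and Polidoro \cite{pp} proved local boundedness, Wang and Zhang \cite{wz} proved
H\"older continuity, and Golse et al.\ \cite{gimv} gave a new proof of both, together with
a Harnack inequality. We refer to \cite{gi,gm} for quantitative arguments, to \cite{bm} for
a survey, and to \cite{hz} for equations in nondivergence form. Dietert and Hirsch
\cite{dh} obtained a supremum bound and a weak Harnack inequality for rough equations built
on general smooth vector fields, by comparison with a smooth hypoelliptic problem.

The approach of \cite{gimv} rests on velocity averaging (see, for instance,
\cite{glps,dl,bo}), which is not tied to the field $b(v)=v$. Nonlinear fields occur in
relativistic models, in semiconductor models, and in the kinetic formulation of
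conservation laws \cite{lpt}. Recall that $b$ is said to be \emph{nondegenerate of order}
$\alpha\in(0,1]$ if there exists a constant $C_b$ such that, for any $\xi_0\in\rr$, any
unit vector $\xi\in\rr^m$, and any $\vartheta\in(0,\infty)$,
\begin{align}\label{nd}
\left|\left\{v\in\rr^d:\ |v|<1,\ |\xi_0+\xi\cdot b(v)|\le\vartheta\right\}\right|
\le C_b\vartheta^\alpha.
\end{align}
Zhu \cite{zhu} developed the regularity theory of \eqref{fp} under this condition. He proved
that, if $b\in L^\infty\cap H^1$ satisfies \eqref{nd}, then weak solutions gain a fractional
derivative in all the variables and are locally bounded. For their continuity he needed
much more, namely, that $m=d$, $b\in C^1$, and $Db$ is invertible everywhere. The gap
between these two results leaves open a basic question, to which we have found no answer
in the literature:
\begin{center}
\emph{Does the nondegeneracy \eqref{nd} force the weak solutions of \eqref{fp} to be
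continuous?}
\end{center}
No particular modulus of continuity is asked for here. The answer is affirmative when $A$
depends only on $v$ (see Proposition \ref{pos} below).

The purpose of this article is to show that the answer is negative in general. Let $d\ge3$
and $m\ge2$, which includes the physical case $m=d=3$. For any $j\in\nn$, we find a
nondegenerate field $b\in C^j$ and a scalar, time independent, uniformly elliptic
coefficient $A$ for which \eqref{fp} has a bounded stationary solution with no continuous
representative. When $m=d$, we also find such an example with $b$ nondegenerate and
arbitrarily close to $v$ in $W^{1,p}$, for any given finite $p$. If $d\ge4$, this field even
has the best possible order $\alpha=1$. Thus, the continuity theorem of \cite{wz,gimv},
which survives $C^1$-small perturbations of the transport field by \cite{zhu}, does not
survive $W^{1,p}$-small ones. Our equations have neither lower order terms nor sources,
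in contrast with Krylov's recent discontinuous solution \cite{kr}, which is caused by a
singular drift.

The obstacle to such an example is that the diffusion associated with \eqref{fp} forgets
its starting point. If it loses a fixed proportion of its memory at infinitely many scales,
then the solution is continuous. We therefore store one bit of information alternately in
the coordinates $x_1$ and $x_2$, and copy it from one to the other with an error
$O(k^{-2})$ at the $k$-th scale. At this scale, one component of $b$ is enlarged on a thin
disc in the velocity space and grows exponentially towards its center. The corresponding
coordinate of $x$ then records how close to the center the velocity has come along the
disc. If the other coordinate carries the bit $1$, then the diffusion coefficient follows
this record and drives the velocity to the center. If it carries the bit $0$, then the
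velocity is a Brownian motion and misses the center.

Two classical ideas enter the construction. Scalar coefficients depending on an angle were
used by Piccinini and Spagnolo \cite{ps} to change the homogeneity of solutions in the
plane. Bounded changes of conductances that let a random walk keep some information
forever appear in the work of Lyons \cite{ly} and Benjamini \cite{be} on the instability of
the Liouville property.

The rest of the article is arranged in the following way.

In Section \ref{s2}, we fix the notation and state the known results that we use.

In Section \ref{s3}, we work at a single scale. We construct a Lyapunov function which
drives the velocity to the center of the disc (see Proposition \ref{lyap} below) and a
barrier which brings it to the disc (see Proposition \ref{bar} below).

In Section \ref{s4}, we assemble the transport field and the diffusion coefficient, and
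compare their sizes at consecutive scales (see Lemma \ref{scales} below).

In Section \ref{s5}, we prove that any smooth field, two of whose components vanish to
order $N$ at a point, has small perturbations in $W^{N,p}$ admitting discontinuous
solutions (see Theorem \ref{main} below).

In Section \ref{s6}, we verify \eqref{nd} and obtain the two examples described above (see
Theorems \ref{smooth} and \ref{free} below). We also discuss their sharpness.

\section{Weak Solutions and Auxiliary Functions}\label{s2}

This section contains the concept of weak solutions, some known estimates, and three
functions of one variable that stay fixed in the whole article.

From now on, $d\ge3$ and $m\ge2$. We write $v=(v',v_d)\in\rr^{d-1}\times\rr$, denote by
$\mathbf e_i$ the $i$-th coordinate vector, and let $B(r):=\{v\in\rr^d:\ |v|<r\}$. For
$s,t\in\rr$, let $s\wedge t:=\min\{s,t\}$ and $t_\pm:=\max\{\pm t,0\}$. Unless stated
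otherwise, $C$ is a positive constant which depends only on $d$ and may change from one
occurrence to the next.

\begin{definition}
A function $f$ on an open subset of $\rr\times\rr^m\times\rr^d$ is called a \emph{weak
solution} of \eqref{fp} if it belongs locally to $L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$
and satisfies \eqref{fp} in the sense of distributions. It is said to be \emph{stationary}
if it does not depend on $t$.
\end{definition}

The equation then shows that $(\partial_t+b\cdot\nabla_x)f$ belongs locally to
$L^2_{t,x}H^{-1}_v$, so this is the local form of the definition in \cite{zhu}. The next
lemma is \cite[Theorems 1.1 and 1.2]{zhu}, localized by translation and scaling. It is used
only in Section \ref{s6}.

\begin{lemma}\label{zhu}
Let $f$ be a weak solution of \eqref{fp} in an open set
$\Omega\subset\rr\times\rr^m\times B(1)$.
\begin{enumerate}
\item[\rm(i)] If $b\in L^\infty\cap H^1(B(1))$ satisfies \eqref{nd} and
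$\Omega''\Subset\Omega'\Subset\Omega$ are open, then
$\|f\|_{L^\infty(\Omega'')}\le C'\|f\|_{L^2(\Omega')}$ with $C'$ independent of $f$.
\item[\rm(ii)] If $m=d$, $b\in C^1$, and $Db$ is invertible everywhere, then $f$ is locally
H\"older continuous.
\end{enumerate}
\end{lemma}

The following facts are consequences of the formula for the Newtonian kernel.

\begin{lemma}\label{bmfacts}
Consider the Brownian motion in $\rr^d$ with generator $\Delta$ and a closed ball of radius
$r$. The expected total time spent in the ball is at most $Cr^2$. If the starting point has
distance $L\ge r$ from the center, then the ball is visited with probability
$(r/L)^{d-2}\le r/L$.
\end{lemma}

Fix smooth functions $\chi,\omega:\ \rr\to[0,1]$ such that $\chi=1$ on $[-1,1]$,
$\operatorname{supp}\chi\subset(-2,2)$, $\omega=0$ on $(-\infty,1/4]$, and $\omega=1$ on
$[1/2,\infty)$. Fix also a smooth even probability density $\phi$ on $\rr$ which is positive
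exactly on $(-1,1)$ and is constant near $0$, and let
$$h(t):=\int_\rr|t-u|\phi(u)\,du.$$
Then $h$ is smooth, even, convex, and quadratic near $0$. Moreover, $h(t)=|t|$ when
$|t|\ge1$ and, for some $c_0\in(0,1]$ and any $t\in\rr$,
\begin{align}\label{h}
\max\{|t|,c_0\}\le h(t)\le\max\{|t|,1\},\quad |h'(t)|\le1,\quad
[h'(t)]^2+h''(t)\ge c_0.
\end{align}

\section{A Lyapunov Function on a Shrinking Disc}\label{s3}

In this section, we carry out the construction at one scale, in normalized variables
$(y,v)\in\rr\times\rr^d$. Fix an integer $k\ge10$ and let
$$R:=k^2,\qquad \ez:=k^{-2},\qquad \delta:=k^{-8}.$$
Notice that $R/\delta=k^{10}$ and $\ez/\delta=k^6$.

\begin{definition}\label{block}
Let $s$ be a smooth function on $\rr$ which is constant near $-\infty$ and satisfies
$$s(y)=-\delta\log\left(y+e^{-R/\delta}\right)\quad\text{for any }
y\ge-\tfrac12e^{-R/\delta}.$$
Define
$$\rho:=\ez h(|v'|/\ez),\qquad z:=v_d-1,\qquad w:=\delta h(z/\delta),\qquad
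\sigma:=s(y)-\rho,$$
and let $\varphi\in(0,\pi)$ be the argument of the complex number $\sigma+iw$. Finally, let
\begin{align*}
G_k(v):=\delta^{-2}e^{-\rho/\delta}\chi\left(\frac z\delta\right)
\chi\left(\frac\rho{2R}\right),\qquad
P_k(y,v):=\varphi\,\chi\left(\frac z\ez\right)\chi\left(\frac\rho{2R}\right),
\end{align*}
and
$$\mathcal D:=\left\{(y,v):\ y>-\tfrac12e^{-R/\delta},\ s(y)>3\ez,\ |z|<\ez,\
\sigma>-\ez\right\}.$$
\end{definition}

Here $\rho$ and $w$ are smoothed versions of $|v'|$ and $|z|$. The set
$\{z=0,\ \rho\le s(y)\}$ is a disc which shrinks as $y$ increases, and $\varphi$ is the
angle around its edge, measured from the disc.

Both $G_k$ and $P_k$ are smooth with bounded derivatives of all orders, and they vanish
unless $v$ lies in a fixed compact subset of $\{1/2<|v|<5R\}$. Each derivative of $G_k$ is
bounded by a polynomial in $k$. Since $|\nabla_v\varphi|\le|\sigma+iw|^{-1}$ and
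$w\ge c_0\delta$, we also have
\begin{align}\label{sizes}
0\le G_k\le k^{16},\qquad 0\le P_k\le\pi,\qquad |\nabla_vP_k|\le C/\delta.
\end{align}
In $\mathcal D$, we have $s<R+1$, $\rho<R+2$, $w\le\ez$, and hence $P_k=\varphi$. If
$|y|\le\frac12e^{-R/\delta}$, then $|s(y)-R|\le\delta$.

The main result of this section reads as follows.

\begin{proposition}\label{lyap}
There exist positive constants $\beta$ and $C_0$, depending only on $d$, such that the
function
$$W(y,v):=\left(\sigma^2+w^2\right)\varphi+C_0\delta s(y)$$
has the following properties.
\begin{enumerate}
\item[\rm(i)] In $\mathcal D$,
$\dv(e^{-\beta P_k}\nabla_vW)+G_k\partial_yW\le-e^{-\pi\beta}$ and
$|\partial_yW|\le e^{Ck^{10}}$.
\item[\rm(ii)] $W\ge0$ on $\overline{\mathcal D}$, and $W\ge\ez^2$ at any point of
$\overline{\mathcal D}$ with $|z|=\ez$ or $\sigma=-\ez$.
\item[\rm(iii)] If $|y|<\frac12e^{-R/\delta}$, $|v'|\le R/2$, and $z=-2\delta$, then
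$(y,v)\in\mathcal D$ and $W(y,v)\le CR\delta$.
\end{enumerate}
\end{proposition}

Its proof relies on an estimate for the diffusion term. Regard
$\Phi:=(\sigma^2+w^2)\varphi$ as a function of $(\sigma,w)\in\rr\times(0,\infty)$. Then
\begin{align}\label{phi}
\Phi_\sigma=2\sigma\varphi-w,\qquad \Phi_w=2w\varphi+\sigma,\qquad
|\Phi_{\sigma\sigma}|+|\Phi_{ww}|\le4\pi+2.
\end{align}

\begin{lemma}\label{diff}
There exist positive constants $\beta$ and $C_1$, depending only on $d$, such that, in
$\mathcal D$,
\begin{align}\label{diffeq}
\dv\left(e^{-\beta\varphi}\nabla_v\Phi\right)\le-2e^{-\pi\beta}
+C_1e^{\sigma/\delta}\mathbf 1_{\{|z|<\delta\}}.
\end{align}
\end{lemma}

\begin{proof}
Let $\kappa:=|\nabla\rho|^2\in[0,1]$ and $\lambda:=|\nabla w|^2=[h'(z/\delta)]^2\in[0,1]$.
The left-hand side of \eqref{diffeq} equals $e^{-\beta\varphi}(\Delta_v\Phi-\beta J)$, where
$J:=\nabla_v\varphi\cdot\nabla_v\Phi$. As $\nabla\rho$ and $\nabla w$ are orthogonal,
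\eqref{phi} gives
\begin{align}\label{J}
J=\frac{\kappa w^2+\lambda\sigma^2+2(\lambda-\kappa)\sigma w\varphi}{\sigma^2+w^2}
\end{align}
and
$$\Delta_v\Phi=\kappa\Phi_{\sigma\sigma}+\lambda\Phi_{ww}-\Phi_\sigma\Delta\rho
+\delta^{-1}\Phi_wh''(z/\delta).$$
We have $0\le\Delta\rho\le C/\ez$ and, in $\mathcal D$, $-\Phi_\sigma\le(1+2\pi)\ez$.
Therefore, there exists a constant $C_2$, depending only on $d$, such that
\begin{align}\label{lap}
\Delta_v\Phi\le C_2+\delta^{-1}(2w\varphi+\sigma)h''(z/\delta)\quad\text{in }\mathcal D.
\end{align}
Choose $\beta:=2(C_2+2)/c_0$ and $L:=\beta+2\pi$. We distinguish three cases.

\emph{Case 1)} $|z|\ge\delta$. Here $\lambda=1$ and $h''(z/\delta)=0$. If $\kappa=1$, then
$J=1$. If $\kappa<1$, then $\rho\le\ez$, so that $\sigma>2\ez>w$, and \eqref{J} yields
$J\ge\sigma^2/(\sigma^2+w^2)\ge1/2$. Hence
$\Delta_v\Phi-\beta J\le C_2-\beta/2\le-2$, which implies \eqref{diffeq}.

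\emph{Case 2)} $|z|<\delta$ and $\sigma\le-L\delta$. Here $\rho>s>3\ez$, so that
$\kappa=1$. Thus, $(\lambda-\kappa)\sigma\ge0$, and \eqref{J} yields $J\ge\lambda$. Since
$w\le\delta$, we also have $2w\varphi+\sigma\le-\beta\delta$. By \eqref{lap} and \eqref{h},
$$\Delta_v\Phi-\beta J\le C_2-\beta\left\{h''(z/\delta)+[h'(z/\delta)]^2\right\}
\le C_2-\beta c_0\le-2,$$
and \eqref{diffeq} follows again.

\emph{Case 3)} $|z|<\delta$ and $\sigma>-L\delta$. From $|J|\le1+\pi$, $w\le\delta$, and
\eqref{lap}, we infer that the left-hand side of \eqref{diffeq} is at most
$C(1+\sigma_+/\delta)$. Because $\sigma/\delta>-L$, this does not exceed
$C_1e^{\sigma/\delta}-2$ for a suitable $C_1$.

The three cases together prove Lemma \ref{diff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lyap}]
Take $\beta$ from Lemma \ref{diff}. In $\mathcal D$, we have $s'(y)=-\delta e^{s/\delta}$
and hence
$$\partial_yW=-\delta e^{s/\delta}(\Phi_\sigma+C_0\delta),\qquad
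G_k\partial_yW=-\chi(z/\delta)e^{\sigma/\delta}
\left(\delta^{-1}\Phi_\sigma+C_0\right).$$
The first identity gives the bound on $|\partial_yW|$, because $s<R+1$ and
$|\Phi_\sigma|\le CR$. Where $\chi(z/\delta)\ne0$, we have $w\le2\delta$ and so
$\delta^{-1}\Phi_\sigma\ge-2-2\pi\sigma_-/\delta$. Combining this with Lemma \ref{diff} and
$\mathbf 1_{\{|z|<\delta\}}\le\chi(z/\delta)$, we obtain
\begin{align*}
&\dv\left(e^{-\beta P_k}\nabla_vW\right)+G_k\partial_yW\\
&\quad\le-2e^{-\pi\beta}+\chi(z/\delta)e^{\sigma/\delta}
\left(C_1+2+2\pi\sigma_-/\delta-C_0\right).
\end{align*}
Choose $C_0\ge C_1+2$ so large that $e^{-t}(C_1+2+2\pi t-C_0)\le e^{-\pi\beta}$ for any
$t\ge0$. Then the last term is nonpositive when $\sigma\ge0$ and is at most
$e^{-\pi\beta}$ when $\sigma<0$. This gives (i).

On $\overline{\mathcal D}$, we have $s>0$, so $W\ge\Phi>0$. Since
$\varphi\ge\sin\varphi=w/|\sigma+iw|$, we have $\Phi\ge w^2$, which equals $\ez^2$ when
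$|z|=\ez$. If $\sigma=-\ez$, then $\varphi>\pi/2$ and $\Phi\ge\ez^2$. This gives (ii).

In the situation of (iii), $|s-R|\le\delta$, $0<\sigma\le R+1$, and $w=2\delta<\ez$. Thus,
$(y,v)\in\mathcal D$ and $\varphi\le\frac\pi2\sin\varphi$. It follows that
$\Phi\le\frac\pi2|\sigma+iw|w\le CR\delta$, which gives (iii). The proof of Proposition
\ref{lyap} is complete.
\end{proof}

We keep this value of $\beta$ from now on. The next barrier controls the velocity before it
reaches the disc. For $\varrho\in(0,1/R]$, let
$$\mathcal H:=\left\{v:\ |v'|<R/2,\ -R<z<-2\delta,\ |v|>\varrho\right\}.$$
Observe that $G_k=0$ on $\overline{\mathcal H}$ and $\overline{\mathcal H}\subset B(5R)$.

\begin{proposition}\label{bar}
There exists a smooth function $u\ge0$ on $\overline{\mathcal H}$ such that
\begin{enumerate}
\item[\rm(i)] $\dv(e^{-\beta P_k(y,\cdot)}\nabla u)\le0$ in $\mathcal H$ whenever
$|y|\le\frac12e^{-R/\delta}$;
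\item[\rm(ii)] $u\ge1$ on $\partial\mathcal H\setminus\{z=-2\delta\}$;
\item[\rm(iii)] $u(v)\le C/R$ whenever $1/4\le|v|\le1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v\in\mathcal H$ and $|y|\le\frac12e^{-R/\delta}$. Then $\sigma\ge R/3$, so that
$|\nabla_v\varphi|\le3/R$ and, if $|z|\le2\ez$, also $\varphi\le6\ez/R$. Hence
$\beta|\nabla_vP_k|\le C_3/R$ for a constant $C_3\ge1$ depending only on $d$. Moreover,
$\nabla_vP_k=0$ when $|v|\le1/2$. Define
$$u(v):=\frac{4|v'|^2}{R^2}+C_4\left(1-e^{2C_3z/R}\right)+\frac\varrho{|v|}.$$
Since $|v|^{-1}$ is superharmonic for $d\ge3$ and $\varrho R\le1$, we find that
$$R^2\left(\Delta u-\beta\nabla_vP_k\cdot\nabla u\right)
\le8(d-1)+8C_3-2C_3^2C_4e^{2C_3z/R}.$$
As $z>-R$, the right-hand side is negative if $C_4$ is large enough, depending only on $d$.
This gives (i). Enlarging $C_4$ so that $C_4(1-e^{-2C_3})\ge1$, we obtain (ii). If
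$1/4\le|v|\le1/2$, then $u(v)\le R^{-2}+3C_3C_4/R+4\varrho$, which gives (iii). This proves
Proposition \ref{bar}.
\end{proof}

\section{Construction of the Transport Field\\ and the Diffusion Coefficient}\label{s4}

In this section, we place the objects of Section \ref{s3} at a sequence of scales. Let
$N\in\nn$ and let $b^0\in C^\infty(\rr^d;\rr^m)$ satisfy, for some $M\in(0,\infty)$,
\begin{align}\label{b0}
\left|b_1^0(v)\right|+\left|b_2^0(v)\right|\le M|v|^N\quad\text{for any }v\in B(1).
\end{align}
For any integer $k\ge10$, let
\begin{gather*}
\mu_k:=e^{-k^{11}},\qquad r_k:=\prod_{j=1}^{k-1}e^{-j^{11}},\qquad
\theta_k:=e^{-3k^6},\\
q_k:=r_k^N\mu_k^{-N-3},\qquad \ell_k:=q_kr_k^2,\qquad t_k:=r_k^2\mu_k^{-1/4},
\end{gather*}
and let $B_k:=B(5k^2r_k)$ and $\widehat B_k:=B(5k^4r_k)$. Thus, $r_{k+1}=\mu_kr_k$. Let
$i(k):=1$ for odd $k$ and $i(k):=2$ for even $k$, and let $y_k(x):=x_{i(k)}/\ell_k$.

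\begin{definition}\label{coef}
For any integer $k\ge10$, let
\begin{align*}
g_k(v)&:=q_kG_k(v/r_k),\\
a_k(x,v)&:=\exp\left\{-\beta\,\omega\left(\frac{y_{k+1}(x)}{\theta_{k+1}}\right)
P_k\left(y_k(x),\frac v{r_k}\right)\right\}.
\end{align*}
Given a large integer $k_0$, define
$$g:=\sum_{k\ge k_0}g_k\mathbf e_{i(k)},\qquad b:=b^0+g,\qquad a:=\prod_{k\ge k_0}a_k.$$
For $K\ge k_0$, define $b^K$ and $a^K$ in the same way, using only the indices $k\le K$.
\end{definition}

The factor $\omega$ is the switch. The coefficient $a_k$ equals $1$ when
$y_{k+1}\le\theta_{k+1}/4$, and it is the coefficient of Section \ref{s3} when
$y_{k+1}\ge\theta_{k+1}/2$.

\begin{lemma}\label{scales}
If $k$ is large enough, depending on $d$, $N$, and $M$, then
\begin{enumerate}
\item[\rm(i)] $\widehat B_{k+1}\subset B(r_k/4)$ and $\ell_{k+1}\le\mu_k^2\ell_k$;
\item[\rm(ii)] on $\widehat B_k$, for $i\in\{1,2\}$, $|b^0_i|\le\mu_kq_k$ and
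$t_k|b_i^0|\le\mu_k^{1/2}\ell_{k+1}$;
\item[\rm(iii)] $t_k\|g_j\|_{L^\infty}\le\mu_k\ell_k$ for any $j\ge k+2$.
\end{enumerate}
Moreover, $\sum_k(\|g_k\|_{L^\infty}+\|g_k\|_{W^{N,p}(\rr^d)})<\infty$ for any
$p\in[1,\infty)$.
\end{lemma}

\begin{proof}
As $k\to\infty$, any quantity of the form $e^{O(k^{10})}$ equals $\mu_k^{o(1)}$. This applies
to the powers of $k$ and to $\mu_{k+1}/\mu_k$. Consequently,
$$\frac{q_{k+1}}{q_k}=\mu_k^{N+o(1)},\qquad
\frac{\ell_{k+1}}{\ell_k}=\mu_k^{N+2+o(1)},\qquad
\ell_{k+1}=r_k^{N+2}\mu_k^{-1+o(1)},$$
and (i) follows. By \eqref{b0}, $|b_i^0|\le r_k^N\mu_k^{o(1)}$ on $\widehat B_k$, which gives
(ii). By \eqref{sizes},
$$t_k\sup_{j\ge k+2}\|g_j\|_{L^\infty}\le t_k\sup_{j\ge k+2}j^{16}q_j
=\ell_k\mu_k^{2N-1/4+o(1)},$$
which gives (iii). Finally, $\|g_k\|_{L^\infty}\le k^{16}q_k$, the derivatives of $g_k$ up to
order $N$ are bounded by $\mu_k^{-N-3+o(1)}$, and $g_k$ is supported in $B_k$. Since
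$\log(1/r_k)$ is comparable to $k^{12}$, the series converges. This proves Lemma
\ref{scales}.
\end{proof}

The functions $g_k$ and $\log a_k$ vanish unless $v$ lies in a compact subset of the shell
$\{r_k/2<|v|<5k^2r_k\}$. By Lemma \ref{scales}(i), these shells are disjoint for $k\ge k_0$.
Hence $g$ and $a$ are smooth on $\{v\ne0\}$, and $e^{-\pi\beta}\le a,\,a^K\le1$.

\section{Existence of Discontinuous Weak Solutions}\label{s5}

This section is devoted to the following theorem, from which our examples are derived.

\begin{theorem}\label{main}
Let $d\ge3$, $m\ge2$, and $N\in\nn$, and let $b^0\in C^\infty(\rr^d;\rr^m)$ satisfy
\eqref{b0}. For any $p_0\in[1,\infty)$ and $\eta\in(0,1/2)$, there exist $r\in(0,\eta)$ and
functions $g$, $a$, and $f$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The field $g:\ \rr^d\to\rr^m$ is supported in $B(r)$, is smooth away from the
origin, and depends only on $(|v'|,v_d)$. Only its first two components are nonzero. It
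belongs to $W^{N,p}(\rr^d)$ for any $p\in[1,\infty)$, and
$\|g\|_{L^\infty}+\|g\|_{W^{N,p_0}}<\eta$.
\item[\rm(ii)] The function $a=a(x,v)$ is smooth on $\{v\ne0\}$ and $\lambda_d\le a\le1$,
where $\lambda_d>0$ depends only on $d$.
\item[\rm(iii)] The function $f:\ \rr^m\times B(r)\to[0,1]$ is a stationary weak solution of
\eqref{fp} with $b=b^0+g$ and $A=aI$. For any neighborhood $U$ of $(x,v)=(0,0)$,
$$\operatorname*{ess\,sup}_Uf\ge1-\eta\quad\text{and}\quad
\operatorname*{ess\,inf}_Uf\le\eta.$$
\end{enumerate}
\end{theorem}

We first estimate the solutions of the truncated equations. In the three lemmas below, $k_0$
is large enough, depending on $d$, $N$, and $M$, and $K\ge k_0$ is fixed. Changing $b^0$
outside $B(1)$, we may assume that it has compact support. Let $(X_t,V_t)$ be the solution of
\begin{align}\label{sde}
dX_t=b^K(V_t)\,dt,\qquad
dV_t=\nabla_va^K(X_t,V_t)\,dt+\sqrt{2a^K(X_t,V_t)}\,d\mathbf B_t
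\end{align}
starting from $(x,v)$, where $\mathbf B$ is a standard Brownian motion in $\rr^d$. The
coefficients are smooth and globally Lipschitz, so the solution exists and is pathwise unique
(see \cite[Section 5.2]{ks}). Its generator is
$$\mathcal L_K:=\dv\left(a^K\nabla_v\right)+b^K\cdot\nabla_x.$$
Let $\tau_k$ be the first exit time of $V$ from $B_k$, and define
$$F(x):=\omega\left(\frac{y_{k_0}(x)}{\theta_{k_0}}\right),\qquad
f_K(x,v):=\ee\,F\left(X_{\tau_{k_0}}\right)\quad\text{for }(x,v)\in\rr^m\times B_{k_0}.$$
For $n\ge k_0$, consider the open sets
\begin{align*}
U_n^0&:=\left\{(x,v):\ \max_j|x_j|<\ell_{n+2},\ r_n/4<|v|<r_n/2\right\},\\
U_n^1&:=U_n^0+\left(\ell_{n+1}\mathbf e_{i(n+1)},0\right).
\end{align*}
Both of them shrink to the origin as $n\to\infty$.

\begin{lemma}\label{exit}
If $k\ge k_0$ and $v\in B_k$, then $\ee\,\tau_k\le r_k^2e^{Ck^{10}}$ and
$\pp(\tau_k\ge t_k)\le k^{-2}$.
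\end{lemma}

\begin{proof}
Let $\psi(r)$ be the supremum of $|\nabla_v\log a^K|$ over $\rr^m\times\{|v|=r\}$. This
function is continuous and vanishes near $0$. By \eqref{sizes}, the $j$-th shell contributes
at most $Cj^{10}$ to its integral. Define
$$Q(r):=\int_0^r\int_0^{u}\exp\left(\int_t^{u}\psi\right)dt\,du.$$
Then $v\mapsto Q(|v|)$ is of class $C^2$, $Q'\ge0$, and $Q''=1+\psi Q'$. Hence
$$\mathcal L_K[Q(|v|)]\ge a^K(Q''-\psi Q')\ge e^{-\pi\beta}.$$
Let $\bar r_j:=5j^2r_j$. By the It\^o formula and by splitting the integral in $t$ at the
points $\bar r_j$, we obtain
$$e^{-\pi\beta}\,\ee\,\tau_k\le Q(\bar r_k)
\le\bar r_k\sum_{j\ge k}\bar r_j\exp\left(C\sum_{l=k}^jl^{10}\right).$$
The ratio of two consecutive terms of this series is $\mu_j^{1+o(1)}\le1/2$, which gives the
first assertion. The second one follows from the Markov inequality, because
$t_k=r_k^2e^{k^{11}/4}$. This proves Lemma \ref{exit}.
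\end{proof}

\begin{lemma}\label{one}
If $k_0\le n\le K$, then $f_K\ge1-C/k_0$ on $U_n^1$.
\end{lemma}

\begin{proof}
Let the process start in $U_n^1$. Write $Y_k(t):=y_k(X_t)$ and
$$T_k:=\inf\left\{t\ge0:\ Y_k(t)\ge\tfrac34\theta_k\right\}.$$
Then $T_{n+1}=0$. Let $S_{n+1}$ be the whole sample space and, for $k_0\le k\le n$, let
$S_k:=\{T_k<t_k\wedge\tau_k\}$. We claim that
\begin{align}\label{claim}
\pp(S_{k+1}\setminus S_k)\le Ck^{-2}\quad\text{whenever }k_0\le k\le n.
\end{align}
Suppose that \eqref{claim} is known. Then, by Lemma \ref{exit}, the event
$S_{k_0}\cap\{\tau_{k_0}<t_{k_0}\}$ has probability at least $1-C/k_0$. On this event, since
each $g_j$ is nonnegative, Lemma \ref{scales} gives
$Y_{k_0}(\tau_{k_0})\ge\frac34\theta_{k_0}-\mu_{k_0}\ge\frac12\theta_{k_0}$. Hence
$F(X_{\tau_{k_0}})=1$ there, and the lemma follows.

It remains to prove \eqref{claim}. We fix $k$, use the notation of Section \ref{s3} for this
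$k$, and proceed in three steps.

\emph{Step 1}. Control of the two coordinates. For $t\le t_k\wedge\tau_k$, the velocity has
not met any shell with an index smaller than $k$. Apart from the integral of $g_k$, the
coordinate $X_{i(k)}$ consists of its initial value, the integral of $b^0_{i(k)}$, and the
integrals of the disjointly supported functions $g_j$ with $j\ge k+2$ and $i(j)=i(k)$. By
Lemma \ref{scales}, each of these three parts is at most $\mu_k\ell_k$ in absolute value.
Therefore,
\begin{align}\label{reg}
\left|Y_k(t)-\frac1{\ell_k}\int_0^tg_k(V_u)\,du\right|\le3\mu_k
<\frac12e^{-R/\delta}\quad\text{for }t\le t_k\wedge\tau_k.
\end{align}
Moreover, on $S_{k+1}$ and for $T_{k+1}\le t\le t_k\wedge\tau_k$, Lemma \ref{scales}(ii) and
$g_j\ge0$ show that
$$Y_{k+1}(t)\ge\tfrac34\theta_{k+1}-\mu_k^{1/2}\ge\tfrac12\theta_{k+1}.$$
Thus, during this time interval,
\begin{align}\label{on}
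a^K(X_t,v)=e^{-\beta P_k(Y_k(t),\,v/r_k)}\quad\text{for any }v\in B_k\setminus B_{k+1}.
\end{align}

\emph{Step 2}. Arrival at the disc. On $S_{k+1}$, let $T'$ be the first time $t\ge T_{k+1}$
with $|V_t|\ge r_k/4$. Then $r_k/4\le|V_{T'}|\le r_k/2$, and $|V_t|\le r_k/2$ for any
$t\le T'$. Indeed, $T'=0$ if $k=n$, while $V$ stays in $B_{k+1}\subset B(r_k/4)$ up to the
time $T_{k+1}$ if $k<n$.

Take $\varrho:=5(k+1)^2\mu_k$, so that $B(\varrho r_k)=B_{k+1}$, and let $T''$ be the first
exit time after $T'$ of $V/r_k$ from $\mathcal H$. Then $T''<\tau_k$ and $g_k(V_t)=0$ for
$t\le T''$. Hence \eqref{reg} gives $|Y_k|\le3\mu_k$ up to the time $T''\wedge t_k$. By
\eqref{on}, Proposition \ref{bar}(i), and the It\^o formula, $u(V_t/r_k)$ is a nonnegative
supermartingale between $T'\wedge t_k$ and $T''\wedge t_k$. Parts (ii) and (iii) of
Proposition \ref{bar} and optional stopping now yield
\begin{align}\label{bad1}
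\pp\left(S_{k+1},\ T''<t_k,\ z(V_{T''}/r_k)\ne-2\delta\right)\le\frac CR=Ck^{-2}.
\end{align}

\emph{Step 3}. Motion to the center. Let $S'$ be the event that $S_{k+1}$ occurs, $T''<t_k$,
and $z(V_{T''}/r_k)=-2\delta$. On $S'$, Proposition \ref{lyap}(iii) shows that
$Z_t:=(Y_k(t),V_t/r_k)$ lies in $\mathcal D$ at the time $T''$ and that
$W(Z_{T''})\le CR\delta$. Let $T'''$ be the first exit time of $Z$ from $\mathcal D$ after
$T''$. Then $T'''<\tau_k$. By \eqref{on}, $\ell_k=q_kr_k^2$, Proposition \ref{lyap}(i), and
Lemma \ref{scales}(ii), the drift of $W(Z_t)$ between $T''$ and $T'''\wedge t_k$ equals
\begin{align*}
&r_k^{-2}\left[\dv\left(e^{-\beta P_k}\nabla_vW\right)
+\left(G_k+q_k^{-1}b^0_{i(k)}(V_t)\right)\partial_yW\right](Z_t)\\
&\quad\le r_k^{-2}\left(-e^{-\pi\beta}+\mu_ke^{Ck^{10}}\right)\le0.
\end{align*}
Since $W\ge0$ on $\overline{\mathcal D}$, optional stopping gives
\begin{align}\label{bad2}
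\pp\left(S',\ T'''<t_k,\ W(Z_{T'''})\ge\ez^2\right)\le\frac{CR\delta}{\ez^2}=Ck^{-2}.
\end{align}

Now suppose that $S_{k+1}$ occurs, that $\tau_k<t_k$, and that neither of the events in
\eqref{bad1} and \eqref{bad2} occurs. Then $S'$ occurs and $T'''<\tau_k<t_k$. By Proposition
\ref{lyap}(ii), $Z$ does not leave $\mathcal D$ through $\{|z|=\ez\}$ or $\{\sigma=-\ez\}$.
By \eqref{reg}, it does not leave through $\{y=-\frac12e^{-R/\delta}\}$. Hence
$s(Y_k(T'''))=3\ez$, that is,
$$Y_k(T''')=e^{-3\ez/\delta}-e^{-R/\delta}=\theta_k-e^{-k^{10}}\ge\tfrac34\theta_k.$$
Thus, $T_k\le T'''$ and $S_k$ occurs. Together with Lemma \ref{exit}, this proves
\eqref{claim}, and the proof of Lemma \ref{one} is complete.
\end{proof}

\begin{lemma}\label{zero}
If $k_0\le n\le K$, then $f_K\le C/k_0$ on $U_n^0$.
\end{lemma}

\begin{proof}
Let $(x,v)\in U_n^0$ and define
$$V_t^0:=v+\sqrt2\,\mathbf B_t,\qquad X_t^0:=x+\int_0^tb^K(V_u^0)\,du.$$
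Let $E$ be the event that $V^0$ never visits $B_{n+1}$ and that, for any $k_0\le k\le n$,
\begin{enumerate}
\item[(a)] $V^0$ never visits the closed ball of radius $5k^{-2}r_k$ centered at
$r_k\mathbf e_d$;
\item[(b)] the total time spent by $V^0$ in $\widehat B_k$ is at most $25k^{12}r_k^2$;
\item[(c)] after its first exit from $\widehat B_k$, $V^0$ never returns to $B_k$.
\end{enumerate}
By Lemma \ref{bmfacts}, the Markov inequality, and the strong Markov property, each of (a),
(b), and (c) fails with probability at most $Ck^{-2}$. The ball $B_{n+1}$ is visited with
probability at most $20(n+1)^2\mu_n\le n^{-2}$. Therefore, $\pp(E)\ge1-C/k_0$. In the rest of
the proof, we work on $E$.

Outside the ball in (a), we have $|v'|>4k^{-2}r_k$ on the support of $g_k$, and hence
$g_k\le q_kk^{16}e^{-4k^6}$. By (b), the integral of $g_k(V_t^0)$ over all times is at most
$25k^{28}e^{-4k^6}\ell_k\le\theta_k\ell_k/100$. This integral vanishes for $k>n$. Thus, by
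Lemma \ref{scales}(i), for any $k\ge k_0$,
\begin{align}\label{total}
\sum_{j\ge k}\int_0^\infty g_j\left(V_t^0\right)dt\le\frac{\theta_k\ell_k}{50}.
\end{align}

Suppose that $V_t^0\in B_k$ for some $k_0\le k\le n$. By (c), $V^0$ has stayed in
$\widehat B_k$ up to the time $t$. Hence $t\le t_k$ by (b), and no shell with an index smaller
than $k$ has been met. Since $i(k)\ne i(k+1)$, the function $g_k$ does not contribute to
$y_{k+1}$. From Lemma \ref{scales} and \eqref{total}, we deduce that
$$y_{k+1}\left(X_t^0\right)\le\frac{\ell_{n+2}}{\ell_{k+1}}+\mu_k^{1/2}
+\frac{\theta_{k+1}}{50}<\frac{\theta_{k+1}}4,$$
so that $a_k(X_t^0,\cdot)\equiv1$. Consequently, $a^K=1$ and $\nabla_va^K=0$ along the whole
path $(X^0,V^0)$.

The process $(X^0,V^0)$ solves \eqref{sde} until it first leaves the set
$\{a^K=1,\ \nabla_va^K=0\}$. By pathwise uniqueness, it coincides with $(X,V)$ almost surely
on $E$. In particular, $\tau_{k_0}\le t_{k_0}$ by (b), and Lemma \ref{scales} and
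\eqref{total} give
$$y_{k_0}\left(X_{\tau_{k_0}}\right)\le2\mu_{k_0}+\frac{\theta_{k_0}}{50}
<\frac{\theta_{k_0}}4.$$
Hence $F(X_{\tau_{k_0}})=0$ almost surely on $E$. This proves Lemma \ref{zero}.
\end{proof}

With these lemmas at hand, we turn to Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $g$ and $a$ from Definition \ref{coef}, and let $r:=5k_0^2r_{k_0}$ and
$\Omega:=\rr^m\times B(r)$. If $k_0$ is large enough, then $r<\eta$, part (i) follows from
Lemma \ref{scales}, and part (ii) holds with $\lambda_d:=e^{-\pi\beta}$. We also require that
$C/k_0\le\eta$ for the constants in Lemmas \ref{one} and \ref{zero}.

To show that $f_K$ is a weak solution, we regularize in $x$. For $\nu\in(0,1]$, add
$\sqrt{2\nu}\,d\mathbf B'_t$ to the first equation in \eqref{sde}, where $\mathbf B'$ is an
independent Brownian motion in $\rr^m$, and define $f_{K,\nu}$ in the same way as $f_K$. The
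proof of Lemma \ref{exit} shows that the exit time is still finite almost surely. The
generator $\mathcal L_K+\nu\Delta_x$ is uniformly elliptic with smooth coefficients. By the
strong Markov property and interior regularity, $f_{K,\nu}$ is smooth in $\Omega$ and
$$\mathcal L_Kf_{K,\nu}+\nu\Delta_xf_{K,\nu}=0,\qquad 0\le f_{K,\nu}\le1.$$
Multiply this equation by $\zeta^2f_{K,\nu}$, where $\zeta\in C_c^\infty(\Omega)$. Since
$b^K$ does not depend on $x$, integration by parts and the Young inequality give
\begin{align}\label{cacc}
\int_\Omega\zeta^2\left|\nabla_vf_{K,\nu}\right|^2
\le C\int_\Omega\left(|\nabla_{x,v}\zeta|^2+\left|b^K\right||\zeta||\nabla_x\zeta|\right),
\end{align}
and the right-hand side is bounded uniformly in $K$ and $\nu$.

For fixed $K$ and a fixed starting point, the regularized process converges to $(X,V)$ as
$\nu\to0$, locally uniformly in time and in probability, because the coefficients are
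Lipschitz. Near $\partial B(r)$, we have $a^K=1$, so $V$ is a Brownian motion there and leaves
$\overline{B(r)}$ immediately after $\tau_{k_0}$. Hence the exit times converge in probability
as well. As $F$ is bounded and continuous, $f_{K,\nu}\to f_K$ pointwise. It follows that $f_K$
satisfies \eqref{cacc} and that, for any $\zeta\in C_c^\infty(\Omega)$,
\begin{align}\label{weak}
\int_\Omega\left(a^K\nabla_vf_K\cdot\nabla_v\zeta+f_K\,b^K\cdot\nabla_x\zeta\right)=0.
\end{align}

Along a subsequence, $f_K$ converges weak-$*$ in $L^\infty(\Omega)$ to a function $f$ with
$0\le f\le1$, and $\nabla_vf_K$ converges weakly in $L^2_{\rm loc}(\Omega)$ to $\nabla_vf$.
Moreover, $b^K\to b$ uniformly, and $a^K\to a$ boundedly and almost everywhere. Hence
\eqref{weak} holds with $a$, $b$, and $f$ in place of $a^K$, $b^K$, and $f_K$. The bounds in
Lemmas \ref{one} and \ref{zero} pass to the weak-$*$ limit. Thus, for any $n\ge k_0$, we have
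$f\ge1-\eta$ almost everywhere on $U_n^1$ and $f\le\eta$ almost everywhere on $U_n^0$. Any
neighborhood of the origin contains both sets when $n$ is large.

We have solved $\dv(a\nabla_vf)+b\cdot\nabla_xf=0$. Replacing $x$ by $-x$ in both $f$ and $a$,
we obtain a stationary weak solution of \eqref{fp} as in (iii). The proof of Theorem
\ref{main} is complete.
\end{proof}

\section{Nondegeneracy of the Transport Field and Sharpness}\label{s6}

In this section, we answer the question in the introduction. Let $\alpha_3:=1/2$ and
$\alpha_d:=1$ for $d\ge4$.

\begin{theorem}\label{smooth}
Let $d\ge3$, $m\ge2$, and $j\in\nn$. There exist a field $b\in C^j(\rr^d;\rr^m)$,
nondegenerate of order $\alpha_d/(j+m)$, and a measurable function $a=a(x,v)$ with values in
$[\lambda_d,1]$ such that \eqref{fp} with $A=aI$ has, in a neighborhood of the origin, a
bounded stationary weak solution with no representative that is continuous at the origin.
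\end{theorem}

\begin{theorem}\label{free}
Let $m=d\ge3$, $p_0\in[1,\infty)$, and $\eta\in(0,1/2)$. There exists a field $b$,
nondegenerate of order $\alpha_d$, such that $b(v)-v$ is supported in $B(\eta)$, belongs to
$W^{1,p}(\rr^d)$ for any $p\in[1,\infty)$, and has norm less than $\eta$ in $W^{1,p_0}$, and
such that the conclusion of Theorem \ref{smooth} holds for this $b$ and a suitable $a$.
\end{theorem}

Both proofs use the fact that the perturbation $g$ is constant on each sphere
$\{|v'|=t,\ v_d={\rm const}\}$, together with an elementary estimate.

\begin{lemma}\label{sphere}
Let $e\in\rr^{d-1}$ be a unit vector, $t\in(0,\infty)$, and $E\subset\rr$ a Borel set. The
normalized surface measure of $\{v':\ |v'|=t,\ e\cdot v'\in E\}$ is at most
$C(|E|/t)^{\alpha_d}$.
\end{lemma}

\begin{proof}
Under this measure, the density of $e\cdot v'/t$ is a constant multiple of
$(1-u^2)^{(d-4)/2}$ on $(-1,1)$. It is bounded if $d\ge4$. If $d=3$, then its integral over a
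set of measure $l$ is at most $Cl^{1/2}$. This proves Lemma \ref{sphere}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Apply Theorem \ref{main} with $N:=j+1$ and
$$b^0(v):=\left(v_1^{j+1},v_1^{j+2},\ldots,v_1^{j+m}\right).$$
By the Sobolev embedding, $b=b^0+g\in C^j$, so only \eqref{nd} has to be checked. Let $\xi$
be a unit vector and fix $t=|v'|$ and $v_d$. Then $\xi_0+\xi\cdot b$ is a polynomial in $v_1$
of degree at most $j+m$, whose nonconstant coefficients are the components of $\xi$. Its
maximum modulus on $[-1,1]$ is therefore bounded below by a positive constant depending only
on $j$ and $m$. By the Remez inequality, the set of those $v_1\in[-1,1]$ where its modulus is
at most $\vartheta$ has measure at most $C'\vartheta^{1/(j+m)}$, with $C'$ depending only on
$j$ and $m$. By Lemma \ref{sphere}, the set in \eqref{nd} has measure at most
$$C\left[C'\vartheta^{1/(j+m)}\right]^{\alpha_d}\int_0^1t^{d-2-\alpha_d}\,dt,$$
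and the integral is finite. This proves Theorem \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Apply Theorem \ref{main} with $N:=1$ and $b^0(v):=v$. Again, only \eqref{nd} has to be
checked, and we may assume that $\vartheta\le1$. Let $\xi=(\xi',\xi_d)$ be a unit vector and
denote the set in \eqref{nd} by $S$. Since $\|g\|_{L^\infty}\le1$ and the last component of
$g$ vanishes, any $v\in S$ satisfies
\begin{align}\label{slab}
|\xi_0+\xi_dv_d|\le\vartheta+2|\xi'|.
\end{align}
If $\xi'\ne0$, then, by Lemma \ref{sphere}, $S$ occupies at most the proportion
$C[\vartheta/(t|\xi'|)]^{\alpha_d}$ of each sphere $\{|v'|=t,\ v_d={\rm const}\}$. Hence each
horizontal section of $S$ has $(d-1)$-dimensional measure at most
$C(\vartheta/|\xi'|)^{\alpha_d}$.

If $|\xi'|\ge1/2$, this gives $|S|\le C\vartheta^{\alpha_d}$. If $|\xi'|<1/2$, then
$|\xi_d|\ge1/2$, and \eqref{slab} confines $v_d$ to an interval of length at most
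$C(\vartheta+|\xi'|)$. In this case, $|S|\le C\vartheta$ when $|\xi'|\le\vartheta$, and
$$|S|\le C|\xi'|\left(\vartheta/|\xi'|\right)^{\alpha_d}\le C\vartheta^{\alpha_d}$$
when $|\xi'|>\vartheta$. This proves Theorem \ref{free}.
\end{proof}

The fields in Theorems \ref{smooth} and \ref{free} belong to $L^\infty\cap H^1(B(1))$, so Lemma
\ref{zhu}(i) applies to them. The next proposition shows that the discontinuity is not caused
by the field alone.

\begin{proposition}\label{pos}
Let $b\in L^\infty\cap H^1(B(1))$ satisfy \eqref{nd} and let $A$ depend only on $v$. Then any
weak solution of \eqref{fp} in an open subset of $\rr\times\rr^m\times B(1)$ has a continuous
representative.
\end{proposition}

\begin{proof}
Let $f$ be a weak solution, which is locally bounded by Lemma \ref{zhu}(i). The difference
between $f$ and any of its translates in $(t,x)$ is again a weak solution. By Lemma
\ref{zhu}(i) and the continuity of translations in $L^2$, the mollifications $f_\nu$ of $f$ in
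$(t,x)$ converge to $f$ in $L^\infty_{\rm loc}$. Each $f_\nu$ is locally Lipschitz in $(t,x)$,
uniformly in $v$. For fixed $(t,x)$, it solves the uniformly elliptic equation
$$\dv(A\nabla_vf_\nu)=(\partial_t+b\cdot\nabla_x)f_\nu$$
with a locally bounded right-hand side. By \cite[Theorem 8.24]{gt}, $f_\nu$ is locally
H\"older continuous in $v$, locally uniformly in $(t,x)$. Thus, each $f_\nu$ has a continuous
representative, and so does $f$. This proves Proposition \ref{pos}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[\rm(i)] Theorem \ref{free} is sharp in the scale of H\"older spaces. By the Morrey
inequality, $b(v)-v$ can be made arbitrarily small in $C^{0,\gamma}$ for any given
$\gamma\in(0,1)$. If it is small in $C^1$, then $Db$ is invertible, and all weak solutions are
H\"older continuous by Lemma \ref{zhu}(ii).
\item[\rm(ii)] The coefficients $a^K$ and $b^K$ are smooth. The above proofs show that the
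fields $b^K$ satisfy \eqref{nd} with constants independent of $K$, and they are uniformly
bounded in $C^j(B(1))$ in the setting of Theorem \ref{smooth}. By Lemmas \ref{one} and
\ref{zero}, the solutions $f_K$ are not equicontinuous. Thus, even for smooth coefficients,
no a priori modulus of continuity follows from the ellipticity, \eqref{nd}, and finitely many
derivatives of $b$.
\item[\rm(iii)] The assumption $d\ge3$ makes the Brownian motion transient, and the assumption
$m\ge2$ allows one coordinate to be read while another is changed. Our construction does not
cover the cases $d\le2$ or $m=1$, nor coefficients $A$ that are close to the identity.
\end{enumerate}
\end{remark}

\end{document}
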